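\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\define}[1]{{\bfseries\itshape #1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\title{The totally nonnegative wonderful compactification is a cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Evens--Karp and He--Xie that each $G\times G$ orbit closure in the wonderful compactification $\overline{G}$ has a closed ball as its totally nonnegative part. We show that a conjugate of the totally nonnegative part of $\overline{G}$ is star-shaped in explicit coordinates on the big cell. Radial rescaling then identifies it with a cube, and the orbit closures with faces. All the total positivity we need is proved from the definitions, without canonical bases or folding.
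\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent Let $G$ be a connected complex semisimple group with trivial center, with simple roots indexed by $I$. Its \emph{wonderful compactification} $\overline{G}$, due to De Concini and Procesi \cite{DP83}, is a smooth projective variety with one $G\times G$ orbit $Z_J$ for each $J\subseteq I$. Write $\overline{G_{\ge 0}}$ for the Euclidean closure in $\overline{G}$ of Lusztig's totally nonnegative monoid $G_{\ge 0}$ \cite{Lus94}, and put $Z_J^{\ge 0}:=Z_J\cap\overline{G_{\ge 0}}$.

He \cite{He04} decomposed $\overline{G_{\ge 0}}$ into cells and proved that it is contractible. Recently, Evens and Karp \cite{EK26} proved that the Euclidean closure $\overline{Z_J^{\ge 0}}$ is a closed ball for every $J$. Independently, He and Xie \cite{HX26} proved the stronger statement, conjectured in \cite{GKL22b}, that the cell decomposition is regular. We give an elementary proof of the theorem of Evens and Karp, in a form which treats all $J$ at once:

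\begin{theorem}\label{main}
Let $N$ be the number of positive roots of $G$. There is a homeomorphism
\[
\overline{G_{\ge 0}}\longrightarrow[-1,1]^{2N}\times[0,1]^I
\]
which takes $Z_J^{\ge 0}$ onto $[-1,1]^{2N}\times(0,1]^J\times\{0\}^{I\setminus J}$ for every $J\subseteq I$. Consequently, $\overline{Z_J^{\ge 0}}$ equals $\overline{Z_J}\cap\overline{G_{\ge 0}}$ and is homeomorphic to a closed ball of dimension $2N+|J|$.
\end{theorem}

\subsection{Motivation}
The definition of $\overline{G_{\ge 0}}$ is elementary, but both earlier proofs that it is a ball rest on deep results. The proof in \cite{HX26} uses total positivity in Kac--Moody flag varieties, a shelling of the face poset, and the generalized Poincar\'e conjecture. The proof in \cite{EK26} is lighter. It still uses positivity of the canonical basis, folding to simply-laced groups, Lusztig's diagonalization of totally positive elements, He's results on the sets $Z_J^{\ge 0}$, and a uniqueness theorem for semialgebraic sublevel sets. Our aim is to show that none of these is needed. Apart from textbook Lie theory, we quote only the standard description of the big cell and the orbits of $\overline{G}$ (Theorem~\ref{big_cell}), which does not involve positivity.

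\subsection{Proof technique}
The big cell of $\overline{G}$ is an open subset $\Omega\cong U_-\times\C^I\times U_+$, where a single matrix coefficient $\Delta$ is nonzero. It contains $C\cong U_-(\R)\times\R_{\ge 0}^I\times U_+(\R)$, which we identify with the convex cone $\R^{2N}\times\R_{\ge 0}^I$. The proof has two main steps.
\begin{enumerate}
\item We move all of $\overline{G_{\ge 0}}$ into $C$ by conjugating by an explicit rotation $k$ in a principal $\PGL_2$. This requires $\Delta$ to stay nonzero at infinity. We deduce it from the inequality $\Delta(gg')\ge\Delta(g)\Delta(g')$ on $G_{\ge 0}$, which comes from an identity of $2\times 2$ matrices. This step replaces canonical bases and folding.
\item We show that scaling by any $s\in(0,1)$ takes $k\,\overline{G_{\ge 0}}\,k^{-1}$ into its interior relative to $C$. Rescaling each ray then gives the cube. The orbits $Z_J$ meet $C$ in its open faces, which are unions of rays, so they need no separate treatment.
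\end{enumerate}

\begin{remark}
Several ideas come from earlier work. Recognizing a totally nonnegative space as a ball by rescaling the trajectories of a flow is the method of Galashin, Karp, and Lam \cite{GKL22a,GKL19}. Up to the choice of positive coefficients in its generator, our flow is the one used by Evens and Karp \cite{EK26}, who also use a translate of $\Omega$ and the product structure of $\Omega$. Guichard and Wienhard \cite{GW26} used a principal $\mathfrak{sl}_2$ to prove, without canonical bases, that nonnegative flag varieties are balls; their argument builds on their theory of positive configurations of flags. Our contribution is the proof of nonvanishing in step (1), and the use of the cone $C$ as a global chart in step (2). We do not recover the regularity theorem of \cite{HX26}.
\end{remark}

\subsection{Outline of the paper}
Section~\ref{sec:background} fixes notation. Section~\ref{sec:star} contains the one topological lemma we use. Section~\ref{sec:flow} proves Theorem~\ref{main} and ends with the example of $\PGL_2(\C)$.

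\subsection*{AI usage}
This paper, including its proofs, was produced by an AI system.

\section{Background}\label{sec:background}

\noindent Everything in this section is standard. Topological terms refer to the Euclidean topology unless we say otherwise.

\subsection{Algebraic groups}
Fix a split real form $G(\R)$ and a pinning defined over $\R$. Thus we have a maximal torus $T$, opposite maximal unipotent subgroups $U_\pm$, simple roots $\alpha_i$, and homomorphisms $\SL_2\to G$ for $i\in I$, written
\[
\begin{pmatrix}1&r\\0&1\end{pmatrix}\mapsto x_i(r)=\exp(re_i),\quad
\begin{pmatrix}1&0\\r&1\end{pmatrix}\mapsto y_i(r)=\exp(rf_i),\quad
\begin{pmatrix}r&0\\0&r^{-1}\end{pmatrix}\mapsto\alpha_i^\vee(r).
\]
Let $\mathfrak{g}=\mathfrak{u}_-\oplus\mathfrak{t}\oplus\mathfrak{u}_+$ be the Lie algebra of the real group $G(\R)$. We grade it by height: $\mathfrak{g}_0=\mathfrak{t}$, and for $j\ne 0$, $\mathfrak{g}_j$ is the sum of the root spaces of height $j$. The maps $\exp:\mathfrak{u}_\pm\to U_\pm(\R)$ are diffeomorphisms, and multiplication $U_-(\R)\times T(\R)\times U_+(\R)\to G(\R)$ is an open embedding.

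\subsection{Total positivity}
The monoids $U_+^{\ge 0}$, $U_-^{\ge 0}$, and $T_{>0}$ are generated, respectively, by the elements $x_i(r)$, $y_i(r)$, and $\alpha_i^\vee(r)$ with $i\in I$ and $r>0$. Together they generate the \define{totally nonnegative monoid} $G_{\ge 0}$. The simple roots identify $T_{>0}=\exp(\mathfrak{t})$ with $\R_{>0}^I$. Conjugation by $T_{>0}$ multiplies the parameters of $x_i$ and $y_i$ by positive numbers, so it preserves $U_\pm^{\ge 0}$.

Let $S_\pm$ be the closure of $U_\pm^{\ge 0}$ in $U_\pm(\R)$, and let $S_\pm^\circ$ be the interior of $S_\pm$ in $U_\pm(\R)$. (These are in fact Lusztig's $U_\pm^{\ge 0}$ and $U_\pm^{>0}$, but we do not need this.) Each $S_\pm$ is a monoid normalized by $T_{>0}$. Since translates of open sets are open,
\begin{equation}\label{ideal}
S_-^\circ S_-\subseteq S_-^\circ\quad\text{and}\quad S_+S_+^\circ\subseteq S_+^\circ.
\end{equation}

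\subsection{Wonderful compactification}
Let $V$ be an irreducible representation of $G$ with regular highest weight $\lambda$. The \define{wonderful compactification} $\overline{G}$ is the Zariski closure of the image of $G$ in $\mathbb{P}(\End V)$. The group $G$ acts on it by left and right multiplication.

Choose a highest weight vector $v_0$, and let $v_0^*\in V^*$ equal $1$ on $v_0$ and $0$ on the other weight spaces. For $A\in\End V$, set $\Delta(A):=v_0^*(Av_0)$. Then $\Delta(u_-tu_+)=\lambda(t)$ for $u_\pm\in U_\pm$ and $t\in T$. The \define{big cell} is the open set
\[
\Omega:=\{[A]\in\overline{G}:\Delta(A)\ne 0\}.
\]

\begin{theorem}[{\cite{DP83}; see \cite[Section 6.1]{BK05} or \cite[Sections 2.2 and 2.4]{EJ08}}]\label{big_cell}
The inverse of the isomorphism $T\to(\C^\times)^I$, $t\mapsto(\alpha_i(t)^{-1})_{i\in I}$, extends to a morphism $F:\C^I\to\Omega$, and
\[
U_-\times\C^I\times U_+\to\Omega,\qquad(u_-,z,u_+)\mapsto u_-F(z)u_+
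\]
is an isomorphism. The $G\times G$ orbits $Z_J$ of $\overline{G}$ are indexed by the subsets $J\subseteq I$, so that $u_-F(z)u_+\in Z_J$ if and only if $J=\{i:z_i\ne 0\}$. Moreover, $Z_I=G$ and $\overline{Z_J}=\bigsqcup_{J'\subseteq J}Z_{J'}$.
\end{theorem}

\noindent By continuity, we have
\begin{equation}\label{torus_action}
tF(z)=F(z)t=F\big((\alpha_i(t)^{-1}z_i)_{i\in I}\big)\quad\text{for all $t\in T$ and $z\in\C^I$}.
\end{equation}

\subsection{The principal \texorpdfstring{$\PGL_2$}{PGL(2)}}
Let $h\in\mathfrak{t}$ be the sum of the positive coroots. Then $h=\sum_in_i[e_i,f_i]$ with all $n_i>0$, and $\ad h$ acts on $\mathfrak{g}_j$ by $2j$. With $e:=\sum_ie_i$ and $f:=\sum_in_if_i$, we get the \define{principal $\mathfrak{sl}_2$-triple} $(e,h,f)$ \cite{Kos59}. In a finite-dimensional $\mathfrak{sl}_2$-module, $e$ maps the weight space of any weight $m\ge 0$ onto that of weight $m+2$, and symmetrically for $f$. Hence
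\begin{equation}\label{onto}
(\ad e)^j\,\mathfrak{t}=\mathfrak{g}_j\quad\text{and}\quad(\ad f)^j\,\mathfrak{t}=\mathfrak{g}_{-j}\quad\text{for all }j\ge 0.
\end{equation}
Since $G$ is adjoint and $\ad h$ has even eigenvalues, the triple integrates to a homomorphism $\varphi:\PGL_2\to G$ defined over $\R$. Set $x(r):=\exp(re)$, $y(r):=\exp(rf)$, and $d(s):=\varphi(\operatorname{diag}(1,s))$. For $s>0$ we have $d(s)\in T_{>0}$ and $\alpha_i(d(s))=s^{-1}$ for all $i$, and
\begin{equation}\label{gauss}
y(a)\,d(s)\,x(b)=\varphi\begin{pmatrix}1&b\\a&ab+s\end{pmatrix}\quad\text{for all }a,b\in\R.
\end{equation}

\section{Star-shaped sets}\label{sec:star}

\noindent The following lemma is the classical argument with Minkowski's gauge function, carried out inside a cone. Fix any norm on $\R^n$.

\begin{lemma}\label{star}
Let $\Gamma\subseteq\R^n$ be a closed convex cone, and let $L\subseteq\Gamma$ be nonempty and compact. Suppose that $sL\subseteq\interior(L)$ for all $s\in(0,1)$, where the interior is taken in $\Gamma$. Then there is a homeomorphism from $L$ onto $B:=\{p\in\Gamma:\|p\|\le 1\}$ which multiplies each point by a positive scalar.
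\end{lemma}

\begin{proof}
Letting $s\to 0$ gives $0\in L$, and hence $0\in\interior(L)$. So $\varepsilon B\subseteq L\subseteq RB$ for some $\varepsilon,R>0$. The function $\mu(p):=\inf\{r>0:p\in rL\}$ on $\Gamma$ is positively homogeneous, and
\begin{equation}\label{bounds}
\|p\|/R\le\mu(p)\le\|p\|/\varepsilon.
\end{equation}
Let $r>0$. If $\mu(p)<r$, then $p/r\in\interior(L)$ by hypothesis. Conversely, if $p/r\in\interior(L)$, then $p/r'\in L$ for some $r'<r$, so $\mu(p)<r$. As $L$ is closed, it follows that $\mu(p)\le r$ if and only if $p/r\in L$. Thus $\{\mu<r\}$ is open and $\{\mu\le r\}$ is closed, so $\mu$ is continuous.

The maps $p\mapsto\mu(p)p/\|p\|$ and $p\mapsto\|p\|p/\mu(p)$, extended by $0\mapsto 0$, are mutually inverse bijections of $\Gamma$. They are continuous, at $0$ by \eqref{bounds}, and the first takes $L=\{\mu\le 1\}$ onto $B$.
\end{proof}

\section{Flow on the big cell}\label{sec:flow}

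\noindent From now on we write $K:=\overline{G_{\ge 0}}$. This set is compact. By continuity, it is stable under left and right multiplication by $G_{\ge 0}$, and hence also by $S_\pm$.

\subsection{Algebraic preliminaries}
The factorization in the first lemma is due to Lusztig \cite{Lus94}. We repeat the usual proof while keeping track of the torus factor. (In type $A$, the resulting inequality also follows from the Cauchy--Binet formula.)

\begin{lemma}\label{supermultiplicative}
We have $G_{\ge 0}=U_-^{\ge 0}T_{>0}U_+^{\ge 0}$, and $\Delta(gg')\ge\Delta(g)\Delta(g')>0$ for all $g,g'\in G_{\ge 0}$.
\end{lemma}

\begin{proof}
Let $T_1:=\{t\in T_{>0}:\lambda(t)\ge 1\}$ and $P:=U_-^{\ge 0}T_1U_+^{\ge 0}$. Then $P$ is stable under left multiplication by $U_-^{\ge 0}T_1$ and right multiplication by $T_1U_+^{\ge 0}$. For $r,s>0$, the elements $x_i(r)$ and $y_j(s)$ commute if $i\ne j$, and a calculation in $\SL_2$ gives
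\[
x_i(r)\,y_i(s)=y_i(s/c)\,\alpha_i^\vee(c)\,x_i(r/c),\quad\text{where }c=1+rs.
\]
Here $\alpha_i^\vee(c)\in T_1$, since $c>1$ and $\lambda$ is dominant. By induction on the number of factors of $u\in U_-^{\ge 0}$, we get $x_i(r)u\in P$ for all $r>0$. Hence $x_i(r)P\subseteq P$, and so $U_+^{\ge 0}U_-^{\ge 0}\subseteq P$. For $t,t'\in T_{>0}$, this yields
\[
(U_-^{\ge 0}\,t\,U_+^{\ge 0})(U_-^{\ge 0}\,t'\,U_+^{\ge 0})\subseteq U_-^{\ge 0}\,(tt'T_1)\,U_+^{\ge 0}.
\]
Thus $U_-^{\ge 0}T_{>0}U_+^{\ge 0}$ is a monoid, so it equals $G_{\ge 0}$. Applying $\Delta$ gives the inequality.
\end{proof}

The next lemma is the key step. It corresponds to \cite[Lemma 4.5]{EK26}, which is proved there with canonical bases and folding.

\begin{lemma}\label{into_big_cell}
If $a\in S_+^\circ$ and $b\in S_-^\circ$, then $aKb\subseteq K\cap\Omega$.
\end{lemma}

\begin{proof}
Let $p\in K$. By compactness of the unit sphere in $\End V$, we can write $p=[A]$, where $A\ne 0$ is a limit of positive multiples of elements of $G_{\ge 0}$. Since $\Delta=1$ on $U_\pm$, Lemma~\ref{supermultiplicative} and passage to the limit give
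\begin{equation}\label{monotone}
\Delta(a'u_+Au_-b')\ge\Delta(u_+Au_-)\ge 0\quad\text{for all $a',u_+\in S_+$ and $u_-,b'\in S_-$}.
\end{equation}
We know that $apb\in K$, so we must show that $\Delta(aAb)\ne 0$. Suppose that $\Delta(aAb)=0$. Take any two words $i_1,\dots,i_m$ and $j_1,\dots,j_n$ in $I$, possibly empty, and let
\[
u_+=x_{i_1}(r_1)\cdots x_{i_m}(r_m),\qquad u_-=y_{j_1}(s_1)\cdots y_{j_n}(s_n).
\]
Because $a$ and $b$ are interior points, we have $a':=au_+^{-1}\in S_+$ and $b':=u_-^{-1}b\in S_-$ for all sufficiently small positive values of the parameters. For these values, \eqref{monotone} forces $\Delta(u_+Au_-)=0$. But $\Delta(u_+Au_-)$ is a polynomial in the parameters, so it vanishes identically. Its coefficient of $r_1\cdots r_ms_1\cdots s_n$ is
\[
v_0^*(e_{i_1}\cdots e_{i_m}\,A\,f_{j_1}\cdots f_{j_n}v_0)=0.
\]
As $V$ is irreducible, the vectors $f_{j_1}\cdots f_{j_n}v_0$ span $V$, and the functionals $v_0^*\circ e_{i_1}\cdots e_{i_m}$ span $V^*$. So $A=0$, a contradiction.
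\end{proof}

We will apply this with $a=x(r)$ and $b=y(r)$. The positivity of such elements is known (compare \cite[Proposition 5.9]{Lus94}), and the form we need has a short direct proof.

\begin{lemma}\label{interior_points}
For all $r>0$, we have $x(r)\in S_+^\circ$ and $y(r)\in S_-^\circ$.
\end{lemma}

\begin{proof}
We treat $x(r)$; the argument for $y(r)$ is the same. By the Lie product formula, $x(r)=\lim_{m\to\infty}\big(\prod_ix_i(r/m)\big)^m\in S_+$ for all $r>0$. Choose $n\ge 1$ such that every root has height at most $n$, and set $u:=x(r/n)$ and $D:=\Ad(u)-1$. The map
\[
(T_{>0})^n\to U_+(\R),\qquad(t_1,\dots,t_n)\mapsto(t_1ut_1^{-1})\cdots(t_nut_n^{-1})
\]
takes values in $S_+$ and sends $(1,\dots,1)$ to $x(r)$. It suffices to show that it is a submersion at this point. After right translation by $x(r)^{-1}$, its differential is
\[
\mathfrak{t}^n\to\mathfrak{u}_+,\qquad(\tau_1,\dots,\tau_n)\mapsto-\sum_{j=1}^n(1+D)^{j-1}D\tau_j,
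\]
whose image is $D\mathfrak{t}+D^2\mathfrak{t}+\dots+D^n\mathfrak{t}$. Since $D=\exp(\frac{r}{n}\ad e)-1$, the space $D^j\mathfrak{t}$ lies in $\mathfrak{g}_j\oplus\dots\oplus\mathfrak{g}_n$, and it projects onto $\mathfrak{g}_j$ by \eqref{onto}. By descending induction on $j$, the image contains $\mathfrak{g}_j$ for all $j\ge 1$.
\end{proof}

\subsection{Construction of the flow}
Define the following subsets of $\Omega$:
\[
C:=U_-(\R)\,F(\R_{\ge 0}^I)\,U_+(\R),\qquad O:=S_-^\circ\,F(\R_{\ge 0}^I)\,S_+^\circ.
\]
By Lemma~\ref{supermultiplicative}, we have $G_{\ge 0}=U_-^{\ge 0}F(\R_{>0}^I)U_+^{\ge 0}$. Taking closures in $\Omega\cong U_-\times\C^I\times U_+$ gives
\begin{equation}\label{K_in_cell}
O\subseteq K\cap\Omega=S_-\,F(\R_{\ge 0}^I)\,S_+\subseteq C.
\end{equation}

By \eqref{torus_action}, $C$ is stable under left multiplication by $U_-(\R)T_{>0}$ and right multiplication by $T_{>0}U_+(\R)$. Our flow, written multiplicatively, is the action $p\mapsto d(s)\,p\,d(s)$ of $s\in\R_{>0}$ on $C$. For $\xi\in\mathfrak{u}_-$ and $\eta\in\mathfrak{u}_+$, it is given by
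\[
\exp(\xi)\,F(z)\exp(\eta)\longmapsto\exp\big(\Ad(d(s))\xi\big)\,F(s^2z)\exp\big(\Ad(d(s))^{-1}\eta\big).
\]
Expand $\xi$ and $\eta$ in bases of root vectors. Then the flow multiplies each coordinate $c$ of $(\xi,\eta,z)$ by $s^w$ for some $w>0$: we have $w=j$ for a root of height $\pm j$, and $w=2$ for each $z_i$. Replacing each $c$ by $\operatorname{sign}(c)|c|^{1/w}$, we obtain a homeomorphism
\begin{equation}\label{psi}
\psi:C\to\Gamma:=\R^{2N}\times\R_{\ge 0}^I\quad\text{such that}\quad\psi\big(d(s)\,p\,d(s)\big)=s\,\psi(p).
\end{equation}
By Theorem~\ref{big_cell},
\begin{equation}\label{faces}
\psi(C\cap Z_J)=\R^{2N}\times\R_{>0}^J\times\{0\}^{I\setminus J}\quad\text{for all }J\subseteq I.
\end{equation}

We now move $K$ into $C$. Set
\[
k:=\varphi\begin{pmatrix}1&1\\-1&1\end{pmatrix}\in G(\R)\quad\text{and}\quad M:=kKk^{-1}.
\]
The second inclusion below is the only case of \cite[Corollary 2.9]{He04} that we require, and it now follows by multiplying $2\times 2$ matrices.

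\begin{proposition}\label{contraction}
We have $M\subseteq C$, and $d(s)\,M\,d(s)\subseteq kOk^{-1}$ for all $s\in(0,1)$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{into_big_cell} and~\ref{interior_points}, we have $x(r)Ky(r)\subseteq K\cap\Omega$ for all $r>0$. By \eqref{gauss}, $k=y(-1)d(2)x(1)$ and $k^{-1}=y(1)d(2)x(-1)$. So by \eqref{K_in_cell},
\[
M=y(-1)d(2)\,\big(x(1)Ky(1)\big)\,d(2)x(-1)\subseteq C.
\]
Now let $r:=(1-s)/(1+s)\in(0,1)$ and $t:=d(1-r^2)\in T_{>0}$. Again by \eqref{gauss},
\[
g:=k^{-1}d(s)k=\varphi\begin{pmatrix}1+s&1-s\\1-s&1+s\end{pmatrix}=y(r)\,t\,x(r).
\]
The set $K\cap\Omega$ is stable under multiplication by $t$ on either side, so \eqref{K_in_cell} and \eqref{ideal} give
\[
gKg=y(r)\,t\,\big(x(r)Ky(r)\big)\,t\,x(r)\subseteq S_-^\circ\,(K\cap\Omega)\,S_+^\circ\subseteq O.
\]
Conjugating by $k$ finishes the proof.
\end{proof}

\subsection{Topological preliminaries}
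The set $O$ is open in $C$, but conjugation by $k$ need not preserve $C$. We deal with this by a connectedness argument.

\begin{lemma}\label{open}
The set $kOk^{-1}$ lies in the interior of $M$ relative to $C$.
\end{lemma}

\begin{proof}
Let $q\in kOk^{-1}$. By \eqref{K_in_cell}, $O$ is open in $K$, so $kOk^{-1}$ is open in $M$. Hence $q$ has an open neighborhood $W$ in $C$ with $W\cap M\subseteq kOk^{-1}$, and we may take $\psi(W)$ to be convex. By \eqref{faces} with $J=I$, the set $W':=W\cap G\subseteq G(\R)$ is connected and dense in $W$. Consider its subset
\[
W'\cap M=W'\cap k(O\cap G)k^{-1}.
\]
The left side is closed in $W'$, and it is nonempty because $M\cap G$ is dense in $M$. The right side is open in $W'$, because $O\cap G=S_-^\circ T_{>0}S_+^\circ$ is open in $G(\R)$. Therefore $W'\subseteq M$, and taking closures gives $W\subseteq M$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
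By Proposition~\ref{contraction}, Lemma~\ref{open}, and \eqref{psi}, the compact set $L:=\psi(M)\subseteq\Gamma$ satisfies $sL\subseteq\interior(L)$ for all $s\in(0,1)$. Applying Lemma~\ref{star} with the supremum norm, we get homeomorphisms
\[
K\xrightarrow{\;p\,\mapsto\,kpk^{-1}\;}M\xrightarrow{\;\psi\;}L\longrightarrow[-1,1]^{2N}\times[0,1]^I.
\]
The first map preserves each orbit $Z_J$, and the last preserves the sign of each coordinate. So by \eqref{faces}, the composite takes $Z_J^{\ge 0}$ onto $[-1,1]^{2N}\times(0,1]^J\times\{0\}^{I\setminus J}$. It therefore takes $\overline{Z_J^{\ge 0}}$ onto the cube $[-1,1]^{2N}\times[0,1]^J\times\{0\}^{I\setminus J}$, which is homeomorphic to a closed ball of dimension $2N+|J|$. The preimage of this cube is also $\bigsqcup_{J'\subseteq J}Z_{J'}^{\ge 0}=\overline{Z_J}\cap K$.\hfill\qed

\subsection{Example: \texorpdfstring{$\PGL_2(\C)$}{PGL(2)}}
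Here $\varphi$ is the identity, and $\overline{G}$ is the projective space of $2\times 2$ matrices. The set $K$ consists of the classes of nonzero matrices whose entries and determinant are nonnegative. A point of $C$ has the form
\[
p=\begin{bmatrix}1&\eta\\\xi&\xi\eta+z\end{bmatrix}\quad(\xi,\eta\in\R,\ z\ge 0),\qquad\text{with }\psi(p)=(\xi,\eta,\sqrt{z}).
\]
We compute
\[
k^{-1}pk=\begin{bmatrix}(1-\xi)(1-\eta)+z&(1-\xi)(1+\eta)-z\\(1+\xi)(1-\eta)-z&(1+\xi)(1+\eta)+z\end{bmatrix}.
\]
This matrix has determinant $4z$, row sums $2(1\mp\xi)$, and column sums $2(1\mp\eta)$. Hence $M$ is given by
\[
|\xi|\le 1,\qquad|\eta|\le 1,\qquad 0\le z\le 1-\xi\eta-|\xi-\eta|.
\]
This is a tent over the square $[-1,1]^2$, with its ridge above the diagonal $\xi=\eta$. Its floor $z=0$ corresponds to $Z_\varnothing^{\ge 0}$. Our homeomorphism fixes the floor and pushes the roof out to the other five faces of $[-1,1]^2\times[0,1]$.

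\end{document}
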